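\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{parskip}

\renewcommand{\iff}{\leftrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\pam}{\ensuremath{\mathsf{PA}^{-}}}
\newcommand{\iopen}{\ensuremath{\mathsf{IOpen}}}
\newcommand{\coll}{\ensuremath{\mathsf{Coll}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\hB}{\hat{\mathbb{B}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\dom}{\mathsf{dom}}
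\newcommand{\ran}{\mathsf{range}}
\newcommand{\Th}{\mathsf{Th}}

\title[Restricted Completions via Automorphisms]{Restricted Completions via Automorphisms\\
Open Induction plus Collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{weak arithmetical theories, restricted complexity, Open induction, Collection, automorphisms}
\subjclass[2020]{03F30, 03C62}

\begin{abstract}
Enayat, {\L}e{\l}yk and Visser proved that open induction with the full collection scheme has a completion axiomatized by one sentence together with a set of $\Sigma_1$-sentences. We give a short, self-contained proof of their theorem. We use their model, but we bound the quantifiers of a sentence directly, by moving witnesses with automorphisms. No interpretations and no arithmetization are needed. We also show that the theory of the model is $\Pi_2$-axiomatizable, and not $\Sigma_2$-axiomatizable.
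\end{abstract}

\maketitle

\section{Introduction}

An arithmetical theory has \emph{restricted complexity} when, for some fixed $n$, it has a set of axioms all of which are $\Sigma_n$. The set itself need not be computable. Ali Enayat and Albert Visser \cite{EV} showed that no consistent completion of $\mathrm{I}\Delta_0+\mathsf{Exp}$ has this property. Weaker theories behave differently, as the main theorem of Enayat, Mateusz {\L}e{\l}yk and Visser \cite[Section 7]{ELV} shows.

\begin{theorem}\label{main}
There is a model $\B$ of $\iopen+\coll$ such that $\Th(\B)$ is axiomatized by a single sentence together with a set of $\Sigma_1$-sentences.
\end{theorem}

The only earlier proof known to us is the one in \cite{ELV}. It defines the standard cut in $\B$, builds an arithmetized copy of $\B$ inside that cut, and constructs a definable back-and-forth system between the copy and the original. This takes Emil Je\v{r}\'abek's sequence coding in \pam\ \cite{Jer}, a system of notations for real closures, definable functions that evaluate these notations in $\B$, a theory of supports, and an extension lemma for the backward move. A framework of retracts between interpretations then yields the axiomatization.

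In this paper we dispense with the copy, and with all the tools just listed. Write $a\ll c$ when $c$ has a higher order of magnitude than $a$, in a sense made precise below. If $a\ll c$, any element of $\B$ can be moved below $c$ by an automorphism that fixes $[0,a]$ pointwise. So, whenever $c_0\ll\dots\ll c_n$, we have
\[
Q_1x_1\dots Q_nx_n\,\psi\quad\iff\quad Q_1x_1{\leq}c_1\dots Q_nx_n{\leq}c_n\,\psi .
\]
The relation $a\ll c$ turns out to be $\Delta_0$: it says that $\sqrt{a^2+2}$ is a quotient of two elements of $[0,c]$. Hence every sentence has an explicit $\Sigma_1$-equivalent in $\B$. To derive all these equivalences from one sentence, we show that the finite restrictions of automorphisms form a definable family. For this family the back-and-forth properties are immediate.

Several ingredients come from earlier work. From \cite{ELV} we take the model, the idea of stating back-and-forth clauses in one sentence, and the insight that the monomials of $\B$ (there called pseudo-variables) are definable and can be moved freely by automorphisms. We prove all that we use about them. The model iterates a construction of John Shepherdson \cite{Shep}; see also David Marker \cite{Marker}. Obtaining collection from indeterminates indexed by $\Q$ is due to Enayat and {\L}e{\l}yk \cite{EL}, and Junhong Chen \cite{Chen} also phrases that argument as moving witnesses. Coding finite sets by divisibility in polynomial rings goes back to Raphael Robinson \cite{Rob} and Anne Bauval \cite{Bau}. Bounding successive quantifiers by successive members of a fast-growing sequence is familiar from Jeff Paris and Leo Harrington \cite{PH}.

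Section~\ref{basics} fixes notation and states the two classical theorems on which we rely. Section~\ref{framework} contains the logical part of the proof, and Section~\ref{model} the algebraic part. Section~\ref{final}, which is not needed for Theorem~\ref{main}, determines the exact complexity of $\Th(\B)$.

\section{Basics}\label{basics}

\subsection{Theories}
Our signature is $\{0,1,+,\times,<\}$. A formula is $\Delta_0$ if its quantifiers have the form $\forall x{\leq}y$ or $\exists x{\leq}y$, and the classes $\Sigma_n$ and $\Pi_n$ are built over $\Delta_0$ as usual. \emph{Definable} always means definable without parameters.

The models of \pam\ are the non-negative parts of discretely ordered commutative rings. In them, $\langle x,y\rangle:=(x+y)^2+x$ is injective, since $(x+y)^2\leq\langle x,y\rangle<(x+y+1)^2$. The theory \iopen\ is \pam\ plus induction for quantifier-free formulas with parameters. The scheme \coll\ consists of the universal closures of
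\[
\forall x{<}v\,\exists y\,\phi(x,y,\vec z\,)\to\exists w\,\forall x{<}v\,\exists y{<}w\,\phi(x,y,\vec z\,),
\]
for arbitrary $\phi$.

\subsection{Real Closure}
Recall that every ordered field has a real closure, in which it is cofinal. If $K$ is a subfield of a real closed field $L$, the elements of $L$ algebraic over $K$ form a real closure of $K$. For these facts and the next theorem, see \cite[Chapter XI]{Lang}.

\begin{theorem}[Artin--Schreier]\label{AS}
An order-preserving embedding of an ordered field $K$ into a real closed field extends in exactly one way to an embedding of the real closure of $K$.
\end{theorem}

\begin{theorem}[Newton--Puiseux; see {\cite[Section 2.6]{BPR}}]\label{NP}
If $K$ is real closed, then so is the field $\bigcup_{N\geq1}K(\!(\X^{-1/N})\!)$ of Puiseux series, ordered by the sign of the leading coefficient.
\end{theorem}

\section{The Framework}\label{framework}

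In this section, $\mc M$ is any model of \pam.

\subsection{Scales}

\begin{definition}
A \emph{scale} on $\mc M$ is a $\Delta_0$-definable relation $\ll$ such that:
\begin{enumerate}[(S1)]
\item for every $a$ there is a $c$ with $a\ll c$;
\item if $a\ll c$, then for every $x$ there is an automorphism of $\mc M$ that fixes $[0,a]$ pointwise and sends $x$ into $[0,c]$.
\end{enumerate}
\end{definition}

\begin{lem}\label{collection}
If $\mc M$ has a scale, then $\mc M\models\coll$.
\end{lem}

\begin{proof}
Suppose $\forall x{<}v\,\exists y\,\phi(x,y,\vec z\,)$. Choose $a\geq v,\vec z$ and $c$ with $a\ll c$. For each $x<v$, an automorphism fixing $x$ and $\vec z$ moves a witness $y$ into $[0,c]$. So we can take $w:=c+1$.
\end{proof}

\subsection{Bounding the Quantifiers}
Call a finite relation on $\mc M$ \emph{good} if it is contained in the graph of an automorphism. We say that \emph{the good relations form a definable family} if, for some formula $\theta$, they are exactly the relations $\{(x,y)\mid\theta(\vec p,x,y)\}$ with $\vec p$ in $\mc M$.

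\begin{theorem}\label{criterion}
Suppose that $\mc M$ has a scale and that its good relations form a definable family. Then there is a sentence $\Phi$, true in $\mc M$, over which every sentence is equivalent to a $\Sigma_1$-sentence. Hence $\Phi$ and the $\Sigma_1$-sentences true in $\mc M$ axiomatize $\Th(\mc M)$.
\end{theorem}

\begin{proof}
Using $\theta$ to quantify over good relations, let $\Phi$ say the following.
\begin{enumerate}[A.]
\item $\forall a\,\exists c\;a\ll c$.
\item The empty relation is good. Every good relation is a function that preserves the formulas $x=y$, $x<y$, $x=0$, $x=1$, $x+y=z$, $xy=z$ and their negations.
\item If $f$ is good, $\ran(f)\subseteq[0,a]$ and $a\ll c$, then for every $x$ and every $y\leq c$ there is a good $g\supseteq f$ with $x\in\dom(g)$ and $y\in\ran(g)\subseteq[0,c]$.
\end{enumerate}
Clauses A and B clearly hold in $\mc M$. For C, extend $f$ to an automorphism $\sigma$. After composing $\sigma$ with an automorphism given by (S2), we may assume that $\sigma(x)\leq c$. Now restrict $\sigma$ to $\dom(f)\cup\{x,\sigma^{-1}(y)\}$.

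Consider any sentence $\phi$. Up to logical equivalence, it is $Q_1x_1\dots Q_nx_n\,\psi$, where $\psi$ is a Boolean combination of atomic formulas of the shapes listed in B. For $i\leq n$, put
\[
\phi_i:=Q_{i+1}x_{i+1}\dots Q_nx_n\,\psi,\qquad
\phi_i^\ast:=Q_{i+1}x_{i+1}{\leq}c_{i+1}\dots Q_nx_n{\leq}c_n\,\psi.
\]
We reason in an arbitrary model of $\Phi$, where `good' has the meaning given by $\theta$. Fix $c_0\ll\dots\ll c_n$. We claim that, if $f$ is good, $\ran(f)\subseteq[0,c_i]$ and $b_1,\dots,b_i\in\dom(f)$, then
\[
\phi_i(\vec b\,)\iff\phi_i^\ast(f\vec b\,).
\]
For $i=n$, this follows from B. Suppose the claim holds for $i+1$. Then, by C, for every $x$ there is a $y\leq c_{i+1}$, and for every $y\leq c_{i+1}$ there is an $x$, such that $\phi_{i+1}(\vec b,x)\iff\phi^\ast_{i+1}(f\vec b,y)$. This gives the claim for $i$, whichever quantifier $Q_{i+1}$ is.

Taking $i=0$ and $f=\varnothing$, we find $\phi\iff\phi_0^\ast$. By A, sequences $c_0\ll\dots\ll c_n$ exist. Thus $\Phi$ proves that $\phi$ is equivalent to the $\Sigma_1$-sentence
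\[
\exists c_0\dots\exists c_n\,(c_0\ll c_1\wedge\dots\wedge c_{n-1}\ll c_n\wedge\phi_0^\ast).\qedhere
\]
\end{proof}

\section{A Restricted Completion of \iopen\ plus Collection}\label{model}

\subsection{Basics of the Model $\B$}\label{themodel}
Order the rational function field $\Q(\X_q\mid q\in\Q)$ by making each $\X_q$ greater than every element of $\Q(\X_r\mid r<q)$. Let $\F$ be its real closure. We define:
\begin{itemize}
\item $\F(S)$, for $S\subseteq\Q$, is the real closure of $\Q(\X_q\mid q\in S)$ in $\F$.
\item $\F_q:=\F(\{r\mid r<q\})$, and $\PP_q:=\bigcup_{N\geq1}\F_q[\X_q^{1/N}]$.
\item A \emph{monomial of rank $q$} is an element $a\X_q^p$, where $0<a\in\F_q$ and $0<p\in\Q$.
\item $\hB$ is the additive subgroup of $\F$ generated by $1$ and the monomials, and $\B$ is its non-negative part.
\end{itemize}
We have $\PP_r\subseteq\F_q$ for $r<q$. So a product of two monomials is a monomial, and $\hB$ is a ring. Each $\X_q^{1/N}$ exceeds all elements of $\F_q$, and hence so does $|x|$, for every $x\in\PP_q\setminus\F_q$. We will often use that finitely many elements of $\PP_q$ lie in a single polynomial ring $\F_q[\X_q^{1/N}]$.

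Let $x\in\hB\setminus\Z$. Group the monomials in a sum for $x$ by rank, and let $q$ be the largest rank whose contribution is non-zero. Then $x\in\PP_q\setminus\F_q$. This property determines $q$, and we put $\rk(x):=q$. Integers get rank $-\infty$. Thus, for $x\in\hB$,
\[
\rk(x)<q\text{ iff }x\in\F_q,\qquad \rk(x)\leq q\text{ iff }x\in\PP_q.
\]
We write $x\ll y$ for $\rk(x)<\rk(y)$. Note that $x\ll y$ implies $|x|<|y|$. It follows that $\hB$ is discretely ordered and that $\rk$ is weakly increasing on $\B$.

The proof of the next lemma is Shepherdson's argument, applied one variable at a time.

\begin{lem}\label{open}
$\B\models\iopen$.
\end{lem}

\begin{proof}
We first show, by induction on the size of the finite set $S$, that each $x\in\F(S)$ is within a standard distance of an element of $\hB$. This is clear for $S=\varnothing$. Otherwise, let $q:=\max S$ and $K:=\F(S\setminus\{q\})$. By Theorems~\ref{AS} and~\ref{NP}, the field $\F(S)$ embeds over $K(\X_q)$ into the Puiseux series in $\X_q$ over $K$. Hence
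\[
x=\sum_{p>0}a_p\X_q^p+a_0+\varepsilon,
\]
where the sum is finite, all $a_p$ and $a_0$ are in $K$, and $|\varepsilon|<1$. The sum lies in $\hB$, and the induction hypothesis applies to $a_0$.

Adjusting by an integer, we find for every $x\in\F$ a $b\in\hB$ with $b\leq x<b+1$. So every interval of $\F$ that meets $\B$ contains a least element of $\B$. An open formula with parameters defines in $\F$ a finite union of points and intervals. Thus $\B$ satisfies the least number principle for open formulas, and so open induction.
\end{proof}

\subsection{Automorphisms}\label{autos}

\begin{lem}\label{subst}
Let $\pi$ be an automorphism of $(\Q,<)$, and put $\pi(-\infty):=-\infty$. For each $q\in\Q$, let $\Y_q$ be a monomial of rank $\pi(q)$, with $\Y_q=\X_{\pi(q)}$ for all but finitely many $q$. Then $\X_q\mapsto\Y_q$ extends to an automorphism $\sigma$ of $\F$ such that $\sigma(\B)=\B$ and $\rk(\sigma(x))=\pi(\rk(x))$ for all $x\in\B$.
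\end{lem}

\begin{proof}
We claim that each $\X_{\pi(q)}$ is algebraic over $\Q(\Y_r\mid r\leq q)$. Only finitely many $q$ could fail, so suppose $q$ is the least that does. Write $\Y_q=a\X_{\pi(q)}^p$ with $a\in\F_{\pi(q)}$. By minimality, $a$ is algebraic over $\Q(\Y_r\mid r<q)$. Since $\X_{\pi(q)}=(\Y_q/a)^{1/p}$, we have a contradiction.

So $\F_{\pi(q)}$ is the real closure of $\Q(\Y_r\mid r<q)$, and $\F$ is the real closure of $\Q(\Y_r\mid r\in\Q)$. As $\Y_q$ exceeds all elements of $\F_{\pi(q)}$, the substitution $\X_q\mapsto\Y_q$ is an order-preserving field embedding. By Theorem~\ref{AS}, it extends to an automorphism $\sigma$ of $\F$, and $\sigma(\F_q)=\F_{\pi(q)}$. Hence $\sigma$ maps the monomials of rank $q$ onto the elements $b\Y_q^u$ with $0<b\in\F_{\pi(q)}$ and $0<u\in\Q$. These are exactly the monomials of rank $\pi(q)$, and the lemma follows.
\end{proof}

A \emph{chain} is a finite set of monomials of pairwise different ranks.

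\begin{cor}\label{homog}
Every order-preserving bijection between two chains extends to an automorphism of $\B$.
\end{cor}

\begin{proof}
Given monomials $t_1\ll\dots\ll t_n$, choose $\pi$ with $\pi(i)=\rk(t_i)$ for $i=1,\dots,n$. Lemma~\ref{subst} gives an automorphism sending $\X_1,\dots,\X_n$ to $t_1,\dots,t_n$. Do this for both chains, and compose one automorphism with the inverse of the other.
\end{proof}

\subsection{The Scale}\label{thescale}

\begin{lem}\label{scale}
The relation $\ll$ is a scale on $\B$. It has the $\Delta_0$-definition
\[
a\ll c\;\iff\;\exists u{\leq}c\;\exists v{\leq}c\;\bigl(u\neq0\wedge v^2=(a^2+2)u^2\bigr).
\]
\end{lem}

\begin{proof}
Property (S1) is clear. Suppose $a\ll c$, and choose a rational $q$ with $\rk(a)<q<\rk(c)$. Given $x$, choose an automorphism $\pi$ of $(\Q,<)$ that fixes every $r\leq q$ and satisfies $\pi(\rk(x))<\rk(c)$. The automorphism given by $\X_r\mapsto\X_{\pi(r)}$ sends $x$ below $c$. By the uniqueness in Theorem~\ref{AS}, it fixes $\F_q\supseteq[0,a]$ pointwise. This proves (S2). Moreover, the monomials $u:=\X_q$ and $v:=\sqrt{a^2+2}\,\X_q$ witness the displayed formula.

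Conversely, suppose that $u,v$ witness the formula, but $\rk(c)\leq\rk(a)$. Then $a,u,v$ all lie in $\Z$, or all lie in a polynomial ring $\F_q[\X_q^{1/N}]$ in which $a$ is non-constant. By unique factorization, $w:=v/u$ lies in the same ring, and $(w-a)(w+a)=2$. In $\Z$ this is impossible, since the two factors have the same parity. In the polynomial ring, it forces both factors, and hence $a$, to be constant.
\end{proof}

\subsection{Definitions of Salient Classes}
Divisors and squares are understood in the sense of $\B$, unless another ring is mentioned. Since $\rk$ is weakly increasing, all divisors of a non-zero element of $\B\cap\PP_q$ lie in $\PP_q$.

\begin{lem}\label{monomials}
An element $t\in\B$ is a monomial iff $0\ll t$ and every divisor $d$ of $t$ either satisfies $d\ll t$ or is a square. In particular, the set of monomials is definable.
\end{lem}

\begin{proof}
Let $t$ be a monomial of rank $q$. A divisor $d$ of $t$ divides it in some ring $\F_q[\X_q^{1/N}]$, so $d=b\X_q^r$ with $0<b\in\F_q$ and $r\geq0$. If $r=0$, then $d\ll t$. Otherwise, $d$ is the square of the monomial $\sqrt b\,\X_q^{r/2}$.

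Conversely, suppose $t$ satisfies the condition, and let $q:=\rk(t)$. Each divisor of $t$ of rank $q$ has a square root, which is again a divisor of $t$ of rank $q$. So $t$ is a $2^n$-th power in $\PP_q$, for every $n$. Write $t=g(\X_q^{1/N})$, with $g$ a polynomial over $\F_q$, and take $2^n>\deg g$. For some $k\geq1$, the polynomial $g(Z^k)$ is a $2^n$-th power in $\F_q[Z]$. But a non-zero root $\zeta$ of $g(Z^k)$, in the algebraic closure of $\F_q$, has the same multiplicity as the root $\zeta^k$ of $g$, and this is less than $2^n$. So $g$ has no non-zero roots. As $t$ is positive and non-constant, it is a monomial.
\end{proof}

We define in $\B$:
\[
x\in D(t,c)\;:\iff\; c\neq0\;\wedge\;\neg\,(t\ll c)\;\wedge\;x\ll t\;\wedge\;(t+x)\mid c.
\]

\begin{lem}\label{finite}
The sets $D(t,c)$ are exactly the finite subsets of $\B$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_n$ be distinct elements of $D(t,c)$, with $n\geq1$, and let $q:=\rk(t)$. Then $q\in\Q$ and $c\in\PP_q$. In a suitable ring $\F_q[\X_q^{1/N}]$, the $t+x_i$ divide $c$. They are pairwise coprime there, because their differences are non-zero constants. Taking degrees in $\X_q$, we get $n\leq\deg c/\deg t$. So $D(t,c)$ is finite.

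Given a finite $A\subseteq\B$, choose $q$ with $A\subseteq\F_q$, and put $t:=\X_q$ and $c:=\prod_{a\in A}(t+a)$. Then $A\subseteq D(t,c)$, and equality holds by the bound just proved.
\end{proof}

Let $(t,c)$ code the relation $\{(x,y)\mid\langle x,y\rangle\in D(t,c)\}$, and similarly for ternary relations. The coded relations are exactly the finite ones. So \emph{quantification over finite relations on $\B$ is first-order expressible in $\B$}.

\subsection{Defining the Good Relations}
Call a finite relation $h=\{(a_1,b_1),\dots,(a_n,b_n)\}$ on $\B$ \emph{faithful} if
\[
s(\vec a\,)<t(\vec a\,)\iff s(\vec b\,)<t(\vec b\,)\qquad\text{for all terms $s$ and $t$.}
\]
Good relations are clearly faithful. Every polynomial over $\Z$ is a difference of two terms. So a faithful $h$ is a function, and it extends to an order-preserving embedding of the field $\Q(\vec a\,)$ into $\F$.

Faithfulness is a definable property of the codes of $h$. To see this, it suffices to define the set of all pairs $(t(\vec a\,),t(\vec b\,))$ from $h$. A pair $(u,v)$ is in this set iff some triple $(i,u,v)$ belongs to a finite ternary relation $W$ with the following property: for each $(j,x,y)\in W$, the pair $(x,y)$ is in $h\cup\{(0,0),(1,1)\}$, or is the coordinatewise sum or product of two pairs that occur in $W$ with labels less than $j$.

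\begin{lem}\label{good}
A finite relation $f$ on $\B$ is good iff there is a finite relation $h$ such that:
\begin{enumerate}[$1$.]
\item $h$ is faithful, and $\dom(h)$ and $\ran(h)$ are chains;
\item for each $(x,y)\in f$, the element $y$ is the unique $z$ for which $h\cup\{(x,z)\}$ is faithful.
\end{enumerate}
Consequently, the good relations of $\B$ form a definable family.
\end{lem}

\begin{proof}
Suppose $f$ is contained in an automorphism $\sigma$ of $\B$. Choose a finite $S$ with $\dom(f)\subseteq\F(S)$, and let $h$ be the restriction of $\sigma$ to $\{\X_q\mid q\in S\}$. Since $\ll$ and the set of monomials are definable, $\sigma$ preserves chains, and (1) holds. Let $(x,y)\in f$. Then $h\cup\{(x,y)\}$ is good, and so faithful. If $h\cup\{(x,z)\}$ is faithful too, then, by Theorem~\ref{AS}, both maps extend to embeddings of $\F(S)$ into $\F$. These agree on $\Q(\X_q\mid q\in S)$, so they coincide, and $z=y$.

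Conversely, let $h$ satisfy (1) and (2). By Corollary~\ref{homog}, $h$ extends to an automorphism $\sigma$ of $\B$. For $(x,y)\in f$, the relation $h\cup\{(x,\sigma(x))\}$ is faithful, so $y=\sigma(x)$. Thus $f$ is good.

By Lemmas~\ref{scale}, \ref{monomials} and~\ref{finite}, our characterization is a first-order property of the codes of $f$. So we can let $\theta(t,c,x,y)$ say that the relation coded by $(t,c)$ is good and contains $(x,y)$. For the remaining codes, $\theta$ defines the empty relation, which is also good.
\end{proof}

\subsection{Completing \iopen\ plus Collection}

\begin{proof}[Proof of Theorem~\ref{main}]
The model $\B$ satisfies \iopen\ by Lemma~\ref{open}. It has a scale by Lemma~\ref{scale}, so it satisfies \coll\ by Lemma~\ref{collection}. Its good relations form a definable family by Lemma~\ref{good}. Theorem~\ref{criterion} now gives a sentence $\Phi$ which, together with the $\Sigma_1$-sentences true in $\B$, axiomatizes $\Th(\B)$.
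\end{proof}

\section{A Final Word}\label{final}

The definability of the good relations served to make all axioms but one $\Sigma_1$. For restricted complexity alone, a scale suffices, so one can stop after Subsection~\ref{thescale}.

\begin{theorem}\label{pi}
If a model $\mc M$ of \pam\ has a scale $\ll$, then $\Th(\mc M)$ is axiomatized by $\forall a\,\exists c\;a\ll c$ together with the $\Pi_1$-sentences true in $\mc M$.
\end{theorem}

\begin{proof}
Taking $x=a$ in (S2), we see that $a\ll c$ implies $a\leq c$. For a prenex formula $\phi(\vec x\,)$ with $n$ quantifiers, let $\phi^\ast(\vec x,\vec c\,)$ be the result of bounding its $i$-th quantifier by $c_i$, for $i=1,\dots,n$. Say that $\vec c$ is \emph{above} $\vec x$ if $\vec x\leq c_0\ll\dots\ll c_n$. By (S2) and induction on $n$, we have in $\mc M$:
\begin{equation}\tag{$\dagger$}
\phi(\vec x\,)\iff\phi^\ast(\vec x,\vec c\,),\quad\text{whenever $\vec c$ is above $\vec x$.}
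\end{equation}
So the truth value of $\phi^\ast(\vec x,\vec c\,)$ is the same for all $\vec c$ above $\vec x$. This is a $\Pi_1$-statement, so it holds in any model $\mc N$ of the proposed axioms. Likewise, in $\mc N$ the order is linear and $a\ll c$ implies $a\leq c$.

We prove $(\dagger)$ in $\mc N$ by induction on $n$. The case $n=0$ is trivial. Otherwise, by duality, we may assume that $\phi$ is $\exists y\,\psi(\vec x,y)$. If $y\leq c_1$ witnesses $\phi^\ast(\vec x,\vec c\,)$, then $c_1,\dots,c_n$ is above $\vec x,y$, and the induction hypothesis gives $\psi(\vec x,y)$. Conversely, suppose $\psi(\vec x,y)$. Choose $d_0,\dots,d_n$ above $\vec x,y$. The induction hypothesis gives $\phi^\ast(\vec x,\vec d\,)$, and so $\phi^\ast(\vec x,\vec c\,)$.

Finally, let $\phi$ be a prenex sentence true in $\mc M$. The $\Pi_1$-sentence saying that $\phi^\ast(\vec c\,)$ holds for all $c_0\ll\dots\ll c_n$ is true in $\mc M$, hence in $\mc N$. By $(\dagger)$, we have $\mc N\models\phi$.
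\end{proof}

\begin{cor}
$\Th(\B)$ can be axiomatized by $\Pi_2$-sentences, but not by $\Sigma_2$-sentences.
\end{cor}

\begin{proof}
The first claim follows from Lemma~\ref{scale} and Theorem~\ref{pi}. If the second failed, then, by compactness, some $\Sigma_2$-sentence true in $\B$ would imply $\forall a\,\exists c\;a\ll c$. Choose $q$ such that $\PP_q$ contains witnesses for its leading existential quantifiers. Then $\B\cap\PP_q$ is an initial segment of $\B$ closed under $+$ and $\times$. As $\Delta_0$-formulas are absolute for it, it satisfies the $\Sigma_2$-sentence. But it contains no $c$ with $\X_q\ll c$.
\end{proof}

\end{document}
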